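# A short proof of the Lyons–Pemantle criterion for random walk in random environment on a tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons and Pemantle proved that the branching number of a tree locates the transition between recurrence and transience for random walk in a random environment. We prove their theorem in full generality without large deviation theorems, convex duality or percolation. For transience, we write down one random flow and bound its expected energy, using the strong law of large numbers.

## 1. The theorem

Let $T$ be an infinite, locally finite tree with root $o$. Leaves and unbounded degrees are allowed. Write $|v|$ for the distance from $o$ to $v$, and put $T_n=\{v:|v|=n\}$. Write $u\le v$ if $u$ lies on the path from $o$ to $v$, and $v\wedge w$ for the last common vertex of the paths to $v$ and $w$.

A *cutset* is a finite set $\Pi\not\ni o$ of pairwise incomparable vertices that meets every infinite self-avoiding path from $o$. The *branching number* is
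$$\operatorname{br}T=\inf\Big\{\lambda>0:\ \inf_\Pi\sum_{v\in\Pi}\lambda^{-|v|}=0\Big\}.$$

Let $A$ be a random variable with $0<A<\infty$. No moment assumption is made. The environment consists of variables $A_v$, $v\neq o$, each distributed as $A$. The families $(A_w:\ w\text{ a child of }v)$ are independent as $v$ ranges over $T$. Within a family, the dependence is arbitrary. Put
$$C_v=\prod_{o<u\le v}A_u,\qquad C_o=1 .$$
For $v\ne o$, the edge from $v$ to its parent has conductance $C_v$. The walk chooses among the edges at its current position with probabilities proportional to their conductances.

A *flow* is a function $\theta:T\to[0,\infty)$ whose value at each vertex is the sum of its values at the children. Capacities $(c_v)$ *admit flow* if some flow has $\theta(o)>0$ and $\theta(v)\le c_v$ for all $v\ne o$.

**Theorem** (Lyons and Pemantle [10, Theorem 1]). *Let $p=\min_{0\le x\le1}\mathbf E[A^x]$.*

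1. *If $p\operatorname{br}T>1$, then almost surely the walk is transient, the effective conductance from $o$ to infinity is positive, and the capacities $(C_v)$ admit flow.*
2. *If $p\operatorname{br}T<1$, or more generally if $\inf_\Pi\sum_{v\in\Pi}p^{|v|}=0$, then almost surely the walk is recurrent, the effective conductance is zero, and the capacities $(C_v)$ admit no flow.*
3. *If $p\limsup_n|T_n|^{1/n}<1$, or more generally if $\sum_{v\in T}p^{|v|}<\infty$, then almost surely the walk is positive recurrent.*

## 2. Previous proofs and what is new

Pemantle [14] treated homogeneous and Galton–Watson trees under additional assumptions. Lyons [7] treated arbitrary trees with $A\le1$. Parts 2 and 3 are first moment estimates, and the difficulty lies in part 1.

The simplest earlier proof of part 1 in full generality that we know is the original one [10]. It has five steps.

- Fenchel duality, or a case analysis, gives a second formula for $p$.
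- The Chernoff–Cramér lower bound shows that good paths of some length $k$ are sufficiently likely.
- These paths define a dependent percolation on the tree of every $k$th generation, to which the quasi-Bernoulli percolation theorem of [6] applies.
- An argument from [7] produces a cluster with large branching number.
- A criterion from [7] turns a flow under exponentially reduced capacities into positive conductance.

Menshikov and Petritis [13], Faraud [4], and Dembo and Sun [3] adapt this scheme to related models. Barbour and Collevecchio [1] give a different proof for Galton–Watson trees, using Mogulskii's theorem, Varadhan's lemma, a variational problem and an embedded branching process. Pemantle [15] and Pemantle and Peres [16] study the critical case under further assumptions on $A$, using boundary-crossing estimates for random walks.

**What is new is the proof of part 1 in Section 4, which uses none of the five steps above.** It works on the original tree and estimates the energy of an explicit flow. The main observation is that the first-order condition at a minimizer of the truncated moment function makes the series controlling this energy converge. One inequality handles interior and endpoint minimizers together. The only substantive outside inputs are the strong law, Kolmogorov's zero–one law and the textbook facts of Section 3.

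The individual devices have precedents. Weighting a second moment by a deterministic flow is due to Lyons [6, 8]. Our weights form a multiplicative cascade [5]. Tilting at an interior minimizer appears in [15]. Conditioning on one tilted path comes from the spine method [9, 11]. Restricting a second moment to paths typical under the tilt is also familiar; see for example [2]. Our proof of parts 2 and 3 is that of [10], slightly shortened.

## 3. Textbook facts about networks

These facts are deterministic; see [12, Chapters 2 and 3].

**Max-flow min-cut.** Capacities $(c_v)$ admit flow if and only if
$$\kappa(c):=\inf_\Pi\sum_{v\in\Pi}c_v>0 .$$

**Thomson's principle.** Given $m:T_n\to[0,\infty)$, send mass $m(v)$ from $o$ to each $v\in T_n$. The mass passing through $u$ is $\theta_m(u)=\sum_{v\in T_n,\,v\ge u}m(v)$. The effective resistance from $o$ to $T_n$ is
$$R_n=\min\Big\{\sum_{1\le|u|\le n}\frac{\theta_m(u)^2}{C_u}:\ \theta_m(o)=1\Big\}.$$
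It increases to a limit $R$, and $1/R$ is the effective conductance to infinity. The walk is transient if and only if $R<\infty$. It is positive recurrent if and only if $\sum_vC_v<\infty$.

We use two immediate consequences. First, put $r(u)=\sum_{o\le z\le u}1/C_z$, including the term $1/C_o=1$. Expanding the squares gives, for every $m\ge0$,
$$\sum_{v,w\in T_n}m(v)m(w)\,r(v\wedge w)=\sum_{0\le|u|\le n}\frac{\theta_m(u)^2}{C_u}\ \ge\ (1+R_n)\Big(\sum_{v\in T_n}m(v)\Big)^2. \tag{1}$$

Second, let $\Pi$ be a cutset. By König's lemma, for large $n$ every vertex of $T_n$ has exactly one ancestor in $\Pi$. For the minimizing $m$, Cauchy–Schwarz then gives $1=\big(\sum_{u\in\Pi}\theta_m(u)\big)^2\le R_n\sum_{u\in\Pi}C_u$. Hence
$$1/R\le\kappa(C). \tag{2}$$

**Finite changes.** Changing finitely many $A_v$ to other positive values multiplies the conductances by factors bounded away from $0$ and $\infty$. So it does not affect whether $R<\infty$, whether $\kappa(C)>0$, or whether $\sum_vC_v<\infty$.

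## 4. Proof of part 1

Fix $\lambda$ with $1/p<\lambda<\operatorname{br}T$.

### Step 1. A convergent series

For $M\ge1$, the function $\varphi_M(y)=\mathbf E[A^y;\ 1/M\le A\le M]$ is smooth in $y$. As $M\to\infty$ it increases to $\mathbf E[A^y]$, which exceeds $1/\lambda$ on $[0,1]$. The increasing open sets $\{\varphi_M>1/\lambda\}$ therefore cover $[0,1]$, and by compactness one of them does. Fix such an $M$.

Let $x$ minimize $\varphi_M$ on $[0,1]$, and set
$$q=\varphi_M(x)>1/\lambda,\qquad h(a)=q^{-1}a^x\,\mathbf 1\{1/M\le a\le M\},\qquad L=M/q .$$
Then $\mathbf E\,h(A)=1$ and $0\le h\le L$. In particular $L\ge1$.

Let $B_1,B_2,\dots$ be independent with law $h(a)\,\mathbf P(A\in da)$, and put $D_j=B_1\cdots B_j$, with $D_0=1$. The variables $\log B_i$ are bounded and have mean $d=\varphi_M'(x)/q$. Minimality of $x$ gives $(y-x)d\ge0$ for all $y\in[0,1]$. Taking $y=0$ and $y=1$ yields
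$$xd\le0,\qquad (x-1)d\le0 .$$

By the strong law, $\max_{k\le j}|\log D_k-kd|=o(j)$ almost surely. Hence, uniformly in $0\le k\le j$,
$$\log\big(D_j^x/D_k\big)=(j-k)\,xd+k\,(x-1)d+o(j)\le o(j).$$
Since $\lambda q>1$, it follows that
$$S:=\sum_{j\ge0}(\lambda q)^{-j}D_j^x\sum_{k=0}^j\frac1{D_k}<\infty\quad\text{almost surely.} \tag{3}$$
Fix $K<\infty$ with $\mathbf P(S\le K)\ge1/2$.

### Step 2. A random flow

Since $\lambda<\operatorname{br}T$, max-flow min-cut gives a deterministic flow $\mu$ with $\mu(o)>0$ and $\mu(u)\le\lambda^{-|u|}$ for $u\neq o$. Scale it down so that this bound also holds at $o$. Define
$$H_v=\prod_{o<u\le v}h(A_u),\qquad S_v=\sum_{o\le u\le v}\lambda^{-|u|}H_u\,r(u).$$
Fix $n\ge1$, and send to each $v\in T_n$ the mass
$$m(v)=\mu(v)\,H_v\,\mathbf 1\{S_v\le K\}.$$
Let $Z=\sum_{v\in T_n}m(v)$ be the total mass, and let $\mathcal E$ be the energy on the left side of (1).

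The variables $A_u$ along the path to $v$ are independent. Under the probability measure $H_v\,d\mathbf P$ they are therefore distributed as $B_1,\dots,B_n$. Since $h(B_1)\cdots h(B_j)=q^{-j}D_j^x$, the variable $S_v$ is then distributed as the sum of the terms $j\le n$ in (3). Thus $1/2\le\mathbf E[H_v;\,S_v\le K]\le1$. Summing against $\mu$ gives
$$\mu(o)/2\le\mathbf EZ\le\mu(o). \tag{4}$$

### Step 3. Its energy

Let $\mathcal F_v=\sigma(A_u:\ o<u\le v)$. For $v,w\in T_n$ we have
$$\mathbf E[H_w\mid\mathcal F_v]\le L\,H_{v\wedge w}. \tag{5}$$
This is clear if $w=v$. Otherwise $H_w$ is $H_{v\wedge w}$ times the factors $h(A_u)$ with $v\wedge w<u\le w$. Bound the first of these factors by $L$. The others come from distinct families whose parents are off the path to $v$. They are therefore independent of each other and of $\mathcal F_v$, and each has mean one. This proves (5).

The variables $m(v)$ and $r(v\wedge w)$ are $\mathcal F_v$-measurable, and $m(w)\le\mu(w)H_w$. Also, the vertices $w\in T_n$ with $v\wedge w=u$ have total $\mu$-mass at most $\mu(u)\le\lambda^{-|u|}$. So (5) gives
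$$
\begin{aligned}
\mathbf E\,\mathcal E
&\le L\sum_{v\in T_n}\mathbf E\Big[m(v)\sum_{w\in T_n}\mu(w)\,H_{v\wedge w}\,r(v\wedge w)\Big]\\
&\le L\sum_{v\in T_n}\mathbf E\big[m(v)\,S_v\big]\ \le\ LK\,\mathbf EZ .
\end{aligned}\tag{6}
$$
The last inequality holds because $m(v)=0$ when $S_v>K$.

### Step 4. Conclusion

By Cauchy–Schwarz, (1) and (6),
$$(\mathbf EZ)^2\le\mathbf E\Big[\frac1{1+R_n}\Big]\,\mathbf E\big[(1+R_n)Z^2\big]\le\mathbf E\Big[\frac1{1+R_n}\Big]\,LK\,\mathbf EZ .$$
Divide by $LK\,\mathbf EZ$, apply (4), and let $n\to\infty$. Bounded convergence gives
$$\mathbf E\Big[\frac1{1+R}\Big]\ge\frac{\mu(o)}{2LK}>0 .$$

So $R<\infty$ with positive probability. This event is unaffected by changing finitely many of the independent families, so it has probability one by Kolmogorov's zero–one law. Thus almost surely the effective conductance is positive and the walk is transient. By (2) and max-flow min-cut, the capacities $(C_v)$ admit flow. ∎

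## 5. Proof of parts 2 and 3

In each part the first hypothesis implies the second, by the definition of $\operatorname{br}T$ and by the root test respectively.

For every $y\in[0,1]$ we have $\min(1,C_v)\le C_v^y$ and $\mathbf E[C_v^y]=\mathbf E[A^y]^{|v|}$. Hence
$$\mathbf E\min(1,C_v)\le p^{|v|}.$$

In part 2, every cutset $\Pi$ satisfies
$$\mathbf E\min(1,\kappa(C))\le\sum_{v\in\Pi}\mathbf E\min(1,C_v)\le\sum_{v\in\Pi}p^{|v|}.$$
Taking the infimum over $\Pi$ shows that $\kappa(C)=0$ almost surely. So there is no flow. By (2), the effective conductance is zero and the walk is recurrent.

In part 3, $\sum_v\min(1,C_v)$ has finite mean and so is almost surely finite. Then only finitely many $C_v$ exceed $1$, so $\sum_vC_v<\infty$ and the walk is positive recurrent. ∎

## 6. Remarks on the hypotheses

**The formulation by transition probabilities.** In [10] one starts with positive transition probabilities, independent at different vertices. For $|v|\ge2$, the variable $A_v$ is the probability of stepping from the parent of $v$ to $v$, divided by that of stepping from the parent to the grandparent. All but finitely many of these ratios are assumed to have the law of $A$.

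For $|v|=1$, let $A_v$ be the probability of stepping from $o$ to $v$. The walk is then exactly the network walk with conductances $C_v$. Replace the finitely many exceptional $A_v$ by independent copies of $A$. By the last paragraph of Section 3, this changes none of the conclusions. So the proof covers that formulation.

**Independence.** Remark 3 in the arXiv version of [10], which is not part of the theorem, suggests that independence between different levels would suffice. For part 1 it does not. On the binary tree, take $A_v=e^{X_{|v|}}$, where the $X_i$ are independent normal variables with mean $-1$ and variance $1$. Then $p\operatorname{br}T=2e^{-1/2}>1$, but $R=\sum_{n\ge1}2^{-n}e^{-(X_1+\dots+X_n)}=\infty$ almost surely. Our proof uses independence between families on the same level in (5). The proof in [10] uses it in the percolation step.

## References

1. A. D. Barbour and A. Collevecchio, *General random walk in a random environment defined on Galton–Watson trees*, arXiv:1402.4163.
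2. N. Berestycki, *An elementary approach to Gaussian multiplicative chaos*, arXiv:1506.09113.
3. A. Dembo and N. Sun, *Central limit theorem for biased random walk on multi-type Galton–Watson trees*, arXiv:1011.4056.
4. G. Faraud, *A central limit theorem for random walk in a random environment on marked Galton–Watson trees*, arXiv:0812.1948.
5. J.-P. Kahane and J. Peyrière, *Sur certaines martingales de Benoit Mandelbrot*, Adv. Math. 22 (1976), 131–145.
6. R. Lyons, *The Ising model and percolation on trees and tree-like graphs*, Comm. Math. Phys. 125 (1989), 337–353.
7. R. Lyons, *Random walks and percolation on trees*, Ann. Probab. 18 (1990), 931–958.
8. R. Lyons, *Random walks, capacity and percolation on trees*, Ann. Probab. 20 (1992), 2043–2088.
9. R. Lyons, *A simple path to Biggins' martingale convergence for branching random walk*, in Classical and Modern Branching Processes, Springer, 1997, 217–222.
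10. R. Lyons and R. Pemantle, *Random walk in a random environment and first-passage percolation on trees*, Ann. Probab. 20 (1992), 125–136; arXiv:math/0404045. Correction, Ann. Probab. 31 (2003), 528–529.
11. R. Lyons, R. Pemantle and Y. Peres, *Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes*, Ann. Probab. 23 (1995), 1125–1138.
12. R. Lyons and Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.
13. M. Menshikov and D. Petritis, *Random walks in random environment on trees and multiplicative chaos*, arXiv:math/0112103.
14. R. Pemantle, *Phase transition in reinforced random walk and RWRE on trees*, Ann. Probab. 16 (1988), 1229–1241.
15. R. Pemantle, *Critical random walk in random environment on trees of exponential growth*, arXiv:math/0404049.
16. R. Pemantle and Y. Peres, *Critical random walk in random environment on trees*, Ann. Probab. 23 (1995), 105–140; arXiv:math/0404042.
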